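\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\P{{\mathbf{P}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\oS{{\overline{S}}}
\def\oC{{\overline{C}}}
\def\p{{\mathfrak{p}}}
\def\q{{\mathfrak{q}}}
\def\m{{\mathfrak{m}}}
\def\sB{{\mathsf{B}}}
\def\sZ{{\mathsf{Z}}}
\def\sH{{\mathsf{H}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

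\title{Tame arrangements and the division of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe proved that adding a hyperplane $H$ to a tame arrangement preserves tameness if both arrangements are locally free along $H$. We replace the two local freeness assumptions by one weaker, purely combinatorial condition. In dimension at least five, if $\A\setminus\{H\}$ is tame and the remainder of $\chi(\A;t)$ modulo $\chi(\A^H;t)$ has degree at most two, then $\A$, $\A^H$ and the Ziegler restriction are tame. The bound two is optimal in every such dimension, even if $\A^H$ is assumed to be tame. We also prove that an arrangement with normal crossings outside one hyperplane is tame. Hence every multiarrangement over an infinite field is the Ziegler restriction of a tame arrangement.
\end{abstract}

\section{Introduction}

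Let $\A$ be a central arrangement in $V=\K^\ell$ over a field $\K$, not necessarily essential. Write $S$ for the coordinate ring of $V$, $\alpha_L$ for an equation of $L\in\A$, and $Q(\A)=\prod_{L\in\A}\alpha_L$. The elements of the intersection lattice $L(\A)$ are called flats, and $\A_X=\{L\in\A\mid L\supset X\}$.

\begin{define}
The module $\Omega^p(\A)$ consists of the rational $p$-forms $\sigma$ such that $Q(\A)\sigma$ is regular and, for each $L\in\A$, $d\alpha_L\wedge\sigma$ has no pole along $L$. We call $\A$ \textbf{$k$-tame} if $\pd_S\Omega^p(\A)\le p$ for all $p\le k$, and \textbf{tame} if this holds for all $p$. For a multiarrangement $(\A,m)$ the same definitions are made with $\prod\alpha_L^{m(L)}$ in place of $Q(\A)$.
\end{define}

Fix $H\in\A$. Put $\A'=\A\setminus\{H\}$ and $\A^H=\{L\cap H\mid L\in\A'\}$. The Ziegler restriction $(\A^H,m^H)$ has multiplicities $m^H(Y)=|\A_Y|-1$.

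Tameness goes back to Orlik and Terao \cite{OT2}, and is a standard hypothesis in the study of critical points of master functions, see \cite{CDFV}. It holds for free arrangements, for generic arrangements \cite{RT}, and for locally free $1$-tame arrangements \cite{MS}; see also \cite{DS}. An inductive method for proving it was found by Abe.

\begin{theorem}[\cite{A25}, Theorems 1.5 and 1.6]\label{abe}
Let $\A'$ be tame, and let $\A'_X$ be free for all $0\ne X\in L(\A^H)$.
\begin{itemize}
\item[(1)] If $\A_X$ is also free for all these $X$, then $\A$ and $\A^H$ are tame.
\item[(2)] If $\A^H$ is tame, then so is $\A$.
\end{itemize}
\end{theorem}

These hypotheses are algebraic. They also force the non-free locus of $\A'$ in $\P(V)$ to miss a hyperplane, and hence to be finite. The purpose of this article is to remove them. What takes their place is the following invariant of the lattice.

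\begin{define}
Put $d=|\A'|-|\A^H|$ and
$$
R(\A,H)=\chi(\A;t)-(t-d-1)\chi(\A^H;t).
$$
This is the \textbf{remainder} of the characteristic polynomial $\chi(\A;t)$ on division by $\chi(\A^H;t)$. Its degree is at most $\ell-2$, with $\deg0=-\infty$.
\end{define}

All arrangements with $\ell\le3$ are tame. For larger $\ell$ our main result is as follows.

\begin{theorem}[Division theorem for tameness]\label{main}
Assume that $\ell\ge5$ and $\deg R(\A,H)\le2$, or that $\ell=4$ and $\deg R(\A,H)\le1$.
\begin{itemize}
\item[(1)] If $\A'$ is tame, then $\A$, $\A^H$ and $(\A^H,m^H)$ are tame.
\item[(2)] If $\A$ is tame and $\pd_S\Omega^1(\A')\le1$, then $\A'$ is tame.
\end{itemize}
\end{theorem}

The hypotheses of Theorem \ref{abe} (1) imply $\deg R(\A,H)\le1$ (Remark \ref{contains}), so that result is a special case. The use of division comes from Abe's theorems on free arrangements \cite{A16}, \cite{A18}. His addition theorems for $\pd D(\A)$ in \cite{A20} use the $b_2$-equality, which says that $\deg R(\A,H)\le\ell-3$, together with algebraic conditions on the localizations. Theorem \ref{main} needs no condition of the latter kind.

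\begin{cor}\label{generic}
Assume that $H$ contains no flat of $\A'$ of dimension at least two. Then $\A$ is tame if and only if $\A'$ is tame, and in that case $\A^H$ is tame.
\end{cor}

For the addition of a generic hyperplane, compare \cite[Theorem 5.4]{A25}.

\begin{example}
Let $Q(\A')=\prod_{i=1}^n x_iy_iz_i(x_i+y_i+z_i)$ with $n\ge2$. This is a product of tame arrangements, so it is tame. It is non-free in codimension three, so Theorem \ref{abe} applies to no $H$. For $H=\{x_1=x_2\}$ we have $\chi(\A^H;t)=(t-1)^{n-1}(t^2-3t+3)^n$ and $\chi(\A;t)=(t-2)\chi(\A^H;t)$. Hence $\A$ is tame. By Corollary \ref{generic} we may go on adding hyperplanes through any number of one-dimensional flats, provided that they contain no larger flat.
\end{example}

In the free case the $b_2$-equality and the freeness of $\A^H$ suffice \cite{A16}. One may therefore hope to relax the bound in Theorem \ref{main}, at least when $\A^H$ is tame and $\A$ is locally tame. This is impossible: each conclusion of (1) fails in the next degree.

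\begin{theorem}[Optimality]\label{sharp}
Let $\operatorname{char}\K=0$ and $\ell\ge5$. There are two pairs $(\A,H)$ in $\K^\ell$ for which $\A'$ is tame, $\A_X$ is tame for all flats $X\neq0$, $m^H\equiv1$ and $\deg R(\A,H)=3$, such that
\begin{itemize}
\item[(1)] for the first pair, $\A^H$ is tame and $\A$ is not;
\item[(2)] for the second pair, $\A$ is tame and $\A^H$ is not.
\end{itemize}
The bound for $\ell=4$ in Theorem \ref{main} (1) is optimal too.
\end{theorem}

The first pair also shows that local freeness cannot be weakened to local tameness in the Yoshinaga-type criterion \cite[Theorem 1.10 (2)]{A25}. In Theorem \ref{abe} (2), however, it can be weakened to a condition on the modules $D(\cdot)$ of logarithmic derivations.

\begin{theorem}\label{second}
Assume that $\A'$ and $\A^H$ are tame, and that the restriction map $D(\A_X)\to D(\A_X^H)$ is surjective for all $0\ne X\in L(\A^H)$. Then $\A$ is tame.
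\end{theorem}

This map is surjective whenever $\A'_X$ is free (\cite{A20}, or Lemma \ref{reslemma}). Proving surjectivity directly, we obtain an extension of the tameness of generic arrangements.

\begin{theorem}\label{nc}
Let $W\subset V$ be a hyperplane, which may or may not belong to $\A$. If $|\A_X|=\codim X$ for all flats $X\not\subset W$, then $\A$ is tame.
\end{theorem}

\begin{cor}\label{universal}
Over an infinite field, every multiarrangement is of the form $(\A^H,m^H)$ with both $\A$ and $\A'$ tame.
\end{cor}

So, without their local hypotheses, the assumptions of the restriction theorems \cite[Theorems 1.8 and 1.9]{A25} put no constraint on the restriction.

In \S2 we collect the tools. Theorems \ref{main} and \ref{second} and Corollary \ref{generic} are proved in \S3. Theorem \ref{sharp} is proved in \S4, and Theorem \ref{nc} and its corollary in \S5.

\section{Preliminaries}

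Our general reference is \cite[Chapter 4]{OT}. Write $\alpha=\alpha_H$ and $\oS=S/\alpha S$; a bar denotes reduction modulo $\alpha$. Codimensions of flats are taken in $V$, and $\deg dx_i=0$. For $\A\ne\emptyset$ put $\chi_0(\A;t)=\chi(\A;t)/(t-1)$.

The modules $\Omega^p(\A)$ are reflexive, so $\A$ is tame as soon as it is $(\ell-3)$-tame. They are closed under wedge products and under the contractions $\iota_\theta$ with $\theta\in D(\A)$. The same holds for multiarrangements \cite{Z}. Let $\theta_E$ be the Euler derivation, and let $\Omega_0^p(\A)$ be the kernel of $\iota_{\theta_E}$ on $\Omega^p(\A)$. For any $L\in\A$,
\begin{equation}\label{euler}
\Omega^p(\A)=\Omega_0^p(\A)\oplus\frac{d\alpha_L}{\alpha_L}\wedge\Omega_0^{p-1}(\A)\simeq\Omega_0^p(\A)\oplus\Omega_0^{p-1}(\A).
\end{equation}
Hence $\A$ is $k$-tame if and only if $\pd_S\Omega_0^p(\A)\le p$ for all $p\le k$.

Let $B=\overline{Q(\A')}/Q(\A^H)$ be Terao's polynomial, of degree $d$. Let $i$ denote the pull-back of forms to $H$. Every $\sigma\in\Omega^p(\A)$ can be written as $\frac{d\alpha}{\alpha}\wedge\sigma_1+\sigma_2$, where $\sigma_1,\sigma_2$ have no pole along $H$. We put $\res\sigma=B\,i(\sigma_1)$. For $\theta\in D(\A')$ we put $\partial\theta=\overline{\theta(\alpha)}/B$.

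\begin{prop}[\cite{T}, \cite{AD}; see \cite{A25}, \S2]\label{seq}
There are exact sequences
\begin{align*}
&0\to\Omega^p(\A)\xrightarrow{\ \alpha\ }\Omega^p(\A')\xrightarrow{\ i^p\ }\Omega^p(\A^H),\\
&0\to\Omega^p(\A')\longrightarrow\Omega^p(\A)\xrightarrow{\res^p}\Omega^{p-1}(\A^H),\\
&0\to D(\A)\longrightarrow D(\A')\xrightarrow{\ \partial\ }\oS.
\end{align*}
Contraction with $dx_1\wedge\dots\wedge dx_\ell/Q(\A)$ identifies the module $D^q(\A)$ of logarithmic $q$-vector fields with $\Omega^{\ell-q}(\A)$. Up to a constant, it identifies $\res^{\ell-q}$ with the restriction $\rho^q:D^q(\A)\to D^q(\A^H)$, whose kernel is $\alpha D^q(\A')$.
\end{prop}

The maps $i$ and $\res$ respect the decompositions \eqref{euler} taken with $L\in\A'$.

We will often localize as follows. To a prime $\p\subset S$ attach the flat $X=\bigcap_{\alpha_L\in\p}L$, so that $\codim X\le\operatorname{ht}\p$. At $\p$, the modules and maps above agree, up to units, with those of $\A_X$. Let $\A_X^e$ and $(\A'_X)^e$ be the arrangements induced in $V/X$. Then $\Omega^\bullet(\A_X)$ is the tensor product of $\Omega^\bullet(\A_X^e)$ with the regular forms on $X$, compatibly with the maps. In particular $k$-tameness passes from $\A$ to $\A_X^e$, and from $\A'$ to $(\A'_X)^e$.

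\begin{define}
Let $I,J\subset\oS$ be the images of $\partial$ and $\res^1$ respectively. The pair $(\A,H)$ is \textbf{split} if $I=J=\oS$. A flat $X\in L(\A^H)$ is split if $(\A_X^e,H/X)$ is.
\end{define}

The ideal $J$ is the residue ideal of Abe and Murai \cite{AM}. If $\alpha\in\p$, then the flat attached to $\p$ is split exactly when $I_\p=J_\p=\oS_\p$.

\begin{lemma}\label{low}
(1) If $\ell\le2$, then $(\A,H)$ is split and all $i^p$ and $\res^p$ are surjective.

(2) If $\A$ and $\A'$ are free, then $(\A,H)$ is split.
\end{lemma}

\begin{proof}
(1) The case $\A'=\emptyset$ is clear. Otherwise let $\alpha=x$ and $Q(\A')=yg$, so that $B=\overline g$. Then $\partial(g\partial_x)=1$, and $\omega=(y\,dx-x\,dy)/xyg$ has residue $1$. The generators $1$ and $dy/y$ of $\Omega^\bullet(\A^H)$ are in the image of $i$, and $\res(\omega\wedge\sigma)=i(\sigma)$.

(2) The $S$-modules $I$ and $J$ have projective dimension at most one, so they are principal ideals of $\oS$. By (1) they lie in no prime of height one.
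\end{proof}

The next argument is the one behind Abe's surjection theorems (\cite{A20}, \cite[\S2]{A25}).

\begin{lemma}\label{reslemma}
Every minimal prime $\p\subset S$ of $\coker\res^p$ satisfies
$$3\le\operatorname{ht}\p\le\pd_S\Omega^p(\A')+2.$$
In particular, if $\A'$ is $1$-tame and all flats in $H$ of codimension three are split, then $J=\oS$.
\end{lemma}

\begin{proof}
The lower bound follows from Lemma \ref{low}. Localize at $\p$. The cokernel has finite length, $\Omega^{p-1}(\A^H)$ has positive depth, and $\Omega^p(\A)$ has depth at least two. Hence
$0\ne\coker\res^p\hookrightarrow H^1_\p(\operatorname{im}\res^p)\hookrightarrow H^2_\p(\Omega^p(\A'))$.
The Auslander--Buchsbaum formula gives the upper bound.
\end{proof}

We need two known results on characteristic polynomials.

\begin{theorem}[\cite{A14}, Theorem 1.1, with the deletion theorem of \cite{T}]\label{rank3}
Let $\A$ be essential in $\K^3$. Then $\chi_0(\A;|\A^H|-1)\ge0$. If equality holds, then $\A$ and $\A'$ are free.
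\end{theorem}

\begin{theorem}[\cite{ST}; \cite{OT}, \S4.6]
The series
$$\Psi(x,t)=\sum_p\Hilb(\Omega^p(\A);x)\,(t(1-x)-1)^p$$
lies in $\mathbb Q[x^{\pm1},t]$, and $\Psi(1,t)=\chi(\A;t)$.
\end{theorem}

For $\A\ne\emptyset$, \eqref{euler} gives
$$
\frac{x\Psi(x,t)}{t-1}=(1-x)\sum_p\Hilb(\Omega_0^p(\A);x)\,(t(1-x)-1)^p .
$$
In particular $\Psi(x,1)=0$, so this expression also lies in $\mathbb Q[x^{\pm1},t]$. For an integer $e\ge0$, substituting $t=(1-x^e)/(1-x)$ yields
\begin{equation}\label{ST0}
\chi_0(\A;e)=\lim_{x\to1}\,(1-x)\sum_p(-x^e)^p\Hilb(\Omega_0^p(\A);x).
\end{equation}

Finally we record a form of the Peskine--Szpiro acyclicity lemma. We write $\sZ^j$, $\sB^j$ and $\sH^j$ for the cocycles, coboundaries and cohomology of a complex.

\begin{lemma}\label{acyclic}
Consider finitely generated torsion-free modules over a polynomial ring.

(1) If $M\subset M'$ and $\pd M\le p$, then the minimal primes of $M'/M$ have height at most $p+1$.

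(2) Let $0\to C^0\to C^1\to\cdots$ be a complex whose cohomology is supported in codimension at least $p+1$. Assume that $\pd C^j\le j$ for $j<p$. Then $\sH^j=0$ for $j\le p$, and $\pd\sB^j\le j-1$ for $1\le j\le p$.
\end{lemma}

\begin{proof}
(1) At a prime of height at least $p+2$, the module $M$ has depth at least two. So $M'/M$ is zero or has positive depth there.

(2) The module $\sH^0\subset C^0$ is torsion, hence zero. Inductively, $\sB^j\simeq C^{j-1}/\sB^{j-1}$ has projective dimension at most $j-1$. Then (1), applied to $\sB^j\subset\sZ^j$, gives $\sH^j=0$.
\end{proof}

\section{Division theorem for tameness}

The proof has two parts. We first show that tameness passes between $\A'$ and $\A$ when enough flats are split. We then show that, in the presence of tameness, splitting is detected by a non-negative combinatorial number. Both parts use the same complex. Complexes of logarithmic forms were combined with tameness in \cite{OT2}, \cite{CDFV} and \cite{A11}. Ours is defined by a form of residue one.

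The case $\A'=\emptyset$ is trivial throughout. Suppose that $\A'\ne\emptyset$ and $J=\oS$. By \eqref{euler} there is a homogeneous $\omega\in\Omega_0^1(\A)$ with $\res\omega=1$. The form $\eta=\alpha\omega\in\Omega_0^1(\A')$ has degree $-d$. Put
$$
C=(\Omega_0^\bullet(\A'),\eta\wedge),\qquad\oC=C/\alpha C,\qquad\mathfrak a=\{\eta(\theta)\mid\theta\in D(\A')\}\subset S.
$$
Since $C^p$ is reflexive, $\oC^p$ is torsion-free over $\oS$. Also $\pd_\oS\oC^p=\pd_SC^p$.

\begin{lemma}\label{koszul}
In this situation the following hold, ignoring gradings.
\begin{itemize}
\item[(1)] The ideal $\mathfrak a$ annihilates the cohomology of $C$ and of $\oC$. Moreover $\mathfrak a\oS=I$ and $\sH^{\ell-1}(C)\simeq S/\mathfrak a$.
\item[(2)] $\sZ^p(\oC)\simeq\Omega_0^p(\A)/\Omega_0^p(\A')$ and $\sB^{p+1}(\oC)\simeq i(\Omega_0^p(\A'))$.
\item[(3)] $\Omega^p(\A^H,m^H)\simeq\Omega^p(\A^H)$.
\end{itemize}
\end{lemma}

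\begin{proof}
Choose coordinates with $\alpha=x_1$. Write $\omega=f\,d\alpha/\alpha+\omega_2$, where $\omega_2$ does not involve $dx_1$. Neither $f$ nor $\omega_2$ has a pole along $H$, and $\overline f=1/B$.

(1) The contraction $\iota_\theta$ is a homotopy from multiplication by $\eta(\theta)$ to zero, and $\overline{\eta(\theta)}=\partial\theta$. Let $\nu=\iota_{\theta_E}(dx_1\wedge\dots\wedge dx_\ell)/Q(\A')$. Then $C^\ell=0$, $C^{\ell-1}=S\nu$ and $C^{\ell-2}=\{\iota_\theta\nu\mid\theta\in D(\A')\}$. The last assertion follows from $\eta\wedge\iota_\theta\nu=\eta(\theta)\nu$.

(2) Let $\sigma\in C^p$. The form $\eta\wedge\sigma$ lies in $\alpha C^{p+1}$ exactly when its coefficients vanish on $H$. Since $\eta=f\,d\alpha+\alpha\omega_2$, this means that $i(\sigma)=0$, that is, $\sigma\in\alpha\Omega_0^p(\A)$. Both isomorphisms follow.

(3) The Ziegler restriction $\tau=-i(\omega_2)$ lies in $\Omega^1(\A^H,m^H)$ by \cite{Z}, and $\xi=B\theta_E$ lies in $D(\A^H,m^H)$. From $\omega(\theta_E)=0$ we get $\tau(\xi)=B\overline f=1$. Hence $\Omega^p(\A^H,m^H)\simeq G^p\oplus G^{p-1}$, where $G^p$ is the kernel of $\iota_\xi$. For $\sigma\in G^p$ and $Y\in\A^H$, the form $\alpha_Y\sigma=\iota_{\theta_E}(d\alpha_Y\wedge\sigma)$ has no pole along $Y$. Therefore $G^p=\Omega_0^p(\A^H)$, and \eqref{euler} applies.
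\end{proof}

\begin{lemma}\label{isurj}
If $(\A,H)$ is split and $\A'$ is tame, then all $i^p$ are surjective.
\end{lemma}

\begin{proof}
We use induction on $\ell$, starting from Lemma \ref{low}. Let $\ell\ge3$. By localization and the induction hypothesis, the cokernels have finite length. Put $F^p=i(\Omega_0^p(\A'))\subset\Omega_0^p(\A^H)$ for $p\le\ell-2$.

The complex $\oC$ is exact because $I=\oS$. So $F^{\ell-2}\simeq\oC^{\ell-1}$ is free, and $\pd_\oS F^p\le p$ for all $p$ by Lemmas \ref{koszul} (2) and \ref{acyclic} (2). Thus every $F^p$ has projective dimension at most $\ell-3$. By Lemma \ref{acyclic} (1), the minimal primes of $\Omega_0^p(\A^H)/F^p$ have height at most $\ell-2<\dim\oS$. Hence this quotient is zero.
\end{proof}

\begin{prop}\label{transfer}
Let $k\ge1$. Assume that $J=\oS$ and that all flats in $H$ of codimension at most $k+1$ are split. Then $\A$ is $k$-tame if and only if $\A'$ is. In that case $\A^H$ and $(\A^H,m^H)$ are $(k-1)$-tame.
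\end{prop}

\begin{proof}
The ideal $I$ lies in no prime of $\oS$ of height at most $k$. So the cohomology of $\oC$ is supported in codimension at least $k+1$.

Let $1\le p\le k$, and suppose that $\A'$ is $(p-1)$-tame. By Lemma \ref{acyclic} (2), $\sZ^p(\oC)=\sB^p(\oC)$ has projective dimension at most $p-1$ over $\oS$, hence at most $p$ over $S$. Lemma \ref{koszul} (2) now gives
$$
\Ext_S^j(\Omega_0^p(\A),S)\simeq\Ext_S^j(\Omega_0^p(\A'),S)\qquad(j>p).
$$
The equivalence follows by induction on $p$.

Now let $\A'$ be $k$-tame and $p\le k-1$. We have just seen that $F^p=i(\Omega_0^p(\A'))\simeq\sB^{p+1}(\oC)$ satisfies $\pd_\oS F^p\le p$. A minimal prime of $\Omega_0^p(\A^H)/F^p$ would have height at most $k$ in $\oS$, so its flat $X$ would have codimension at most $k+1$. Then $X$ is split and $(\A'_X)^e$ is tame, which contradicts Lemma \ref{isurj}. Hence $\Omega_0^p(\A^H)=F^p$, and $\A^H$ is $(k-1)$-tame. So is $(\A^H,m^H)$, by Lemma \ref{koszul} (3).
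\end{proof}

We turn to the combinatorial part. By the deletion-restriction formula,
\begin{equation}\label{R0}
\frac{R(\A,H)}{t-1}=\chi_0(\A';t)-(t-d)\chi_0(\A^H;t).
\end{equation}

\begin{prop}\label{positive}
Let $\A$ be essential with $\ell\ge3$. Assume that $\A'$ is tame and that all non-zero flats in $H$ are split. Then $(-1)^{\ell-1}\chi_0(\A';d)\ge0$. If equality holds, then $(\A,H)$ is split.
\end{prop}

\begin{proof}
If $\ell=3$, then \eqref{R0} is a constant. Evaluating it at $d$ and at $|\A^H|-1$ gives $\chi_0(\A';d)=\chi_0(\A;|\A^H|-1)$. So Theorem \ref{rank3} and Lemma \ref{low} (2) apply.

Let $\ell\ge4$. Then $J=\oS$ by Lemma \ref{reslemma}, so $C$ is defined. The ring $S/(\mathfrak a,\alpha)=\oS/I$ has finite length, so $\dim S/\mathfrak a\le1$. Lemma \ref{acyclic} (2) with $p=\ell-2$ shows that the only cohomology of $C$ is $M=\sH^{\ell-1}(C)\simeq S/\mathfrak a$. It also shows that $\sB^{\ell-1}\simeq C^{\ell-2}/\sB^{\ell-2}$ has projective dimension at most $\ell-2$. Hence $\pd_SM\le\ell-1$, and $M$ is either zero or Cohen--Macaulay of dimension one.

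Since $\deg\eta=-d$, formula \eqref{ST0} gives
$$
(-1)^{\ell-1}\chi_0(\A';d)=\lim_{x\to1}(1-x)\Hilb(M;x).
$$
The right-hand side is positive unless $M=0$. If $M=0$, then $\mathfrak a=S$ and $I=\oS$.
\end{proof}

Let $\mu$ be the M\"obius function of $L(\A)$. For $X\in L(\A^H)$ put
$$
d_X=|\A'_X|-|\A_X^H|,\qquad\delta(X)=|\mu(V,X)|-(d_X+1)\,|\mu(H,X)|.
$$
Note that $\delta(X)=0$ if $\codim X\le2$.

\begin{lemma}\label{localglobal}
$R(\A,H)=(t-1)\sum_{X\in L(\A^H)}(-1)^{\codim X-1}\delta(X)\,t^{\dim X}$.
\end{lemma}

\begin{proof}
For any arrangement $\B$ and $L\in\B$, Weisner's theorem gives $\chi_0(\B;t)=-\sum_{X\subset L}\mu_\B(X)t^{\dim X}$. We have
$$
\frac{R(\A,H)}{t-1}=\chi_0(\A;t)-\chi(\A^H;t)+\sum_{Y\in\A^H}(m^H(Y)-1)\chi_0(\A^H;t).
$$
Apply the formula to $(\A,H)$ in the first term, and to $(\A^H,Y)$ in the term indexed by $Y$. Since $d_X=\sum_{Y\supset X}(m^H(Y)-1)$, the flat $X$ contributes $-\mu(V,X)-(d_X+1)\mu(H,X)$. This equals $(-1)^{\codim X-1}\delta(X)$.
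\end{proof}

\begin{rem}\label{contains}
If $\A_X$ and $\A'_X$ are free, then $R(\A_X,H)=0$ by Terao's addition-deletion and factorization theorems. So $\delta(X)=0$ by Lemma \ref{localglobal}. Under the hypotheses of Theorem \ref{abe} (1) this holds for all $X\ne0$, and thus $\deg R(\A,H)\le1$.
\end{rem}

Theorem \ref{main} is the case $k=\ell-3$ of the following statement.

\begin{theorem}\label{maink}
Let $k\ge1$. Assume that $\A'$ is $1$-tame and that
$$\deg R(\A,H)\le\ell-1-\max\{k,2\}.$$
Then $\A$ is $k$-tame if and only if $\A'$ is. In that case $J=\oS$, and $\A^H$ and $(\A^H,m^H)$ are $(k-1)$-tame.
\end{theorem}

\begin{proof}
Assume that one of $\A$ and $\A'$ is $k$-tame. By Lemma \ref{localglobal},
\begin{equation}\label{sumzero}
\sum_{X\in L(\A^H),\ \codim X=r}\delta(X)=0\qquad(r\le\max\{k,2\}+1).
\end{equation}
We show by induction on $r$ in this range that every $X\in L(\A^H)$ of codimension $r$ is split and has $\delta(X)=0$. For $r\le2$ this is Lemma \ref{low} (1).

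Let $r\ge3$. We claim that $(\A'_X)^e$ is tame. For $r=3$ this is automatic. For $r\ge4$, Lemma \ref{reslemma} gives $J=\oS$. Then Proposition \ref{transfer}, with $r-2$ in place of $k$, shows that $\A'$ is $(r-2)$-tame. This proves the claim.

By Lemma \ref{localglobal} and the induction hypothesis, $R(\A_X^e,H/X)/(t-1)$ is the constant $(-1)^{r-1}\delta(X)$. So \eqref{R0} gives
$$\delta(X)=(-1)^{r-1}\chi_0((\A'_X)^e;d_X).$$
By Proposition \ref{positive}, $\delta(X)\ge0$, and $X$ is split if $\delta(X)=0$. Now \eqref{sumzero} completes the induction.

Lemma \ref{reslemma} gives $J=\oS$, and Proposition \ref{transfer} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
We may assume that $\ell\ge4$. Then $d=0$, so $\res(d\alpha/\alpha)$ is a unit. A flat $X\in L(\A^H)$ with $\dim X\ge2$ is not a flat of $\A'$. Hence $\alpha$ is not in the span of the other equations of $\A_X$. So some constant $\theta\in D(\A'_X)$ has $\theta(\alpha)=1$, and $X$ is split. Apply Proposition \ref{transfer} with $k=\ell-3$.
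\end{proof}

\begin{example}
The condition on $\Omega^1(\A')$ in Theorem \ref{main} (2) cannot be dropped. The arrangement of Edelman and Reiner \cite{ER} is free with exponents $(1,5,5,5,5)$. It has a non-free restriction with $\chi(\A^H;t)=(t-1)(t-4)(t^2-10t+26)$, and here $R(\A,H)=t-1$. The Ziegler restriction is free by \cite{Z}. If $\A'$ were tame, then $\A^H$ would be free by Theorem \ref{maink} and Lemma \ref{koszul} (3).
\end{example}

\begin{proof}[Proof of Theorem \ref{second}]
We first claim that, for any pair with $\A'$ tame and $\rho^1$ surjective, all $\res^p$ are surjective. Use induction on $\ell$, starting from Lemma \ref{low}. Both assumptions localize, so the cokernels have finite length. They vanish for $p\le\ell-3$ by Lemma \ref{reslemma}. By \eqref{euler} it remains to consider $\res:\Omega_0^p(\A)\to\Omega_0^{p-1}(\A^H)$ for $p=\ell-2,\ell-1$. These are the two summands of $\res^{\ell-1}=\rho^1$, which proves the claim.

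In the situation of the theorem, the claim shows that every $\coker\res^p$ has finite length. So $\res^p$ is surjective for $p\le\ell-3$ by Lemma \ref{reslemma}. For these $p$,
\begin{equation}\label{pdadd}
\pd_S\Omega^p(\A)\le\max\{\pd_S\Omega^p(\A'),\ \pd_\oS\Omega^{p-1}(\A^H)+1\}\le p.
\end{equation}
Hence $\A$ is tame.
\end{proof}

\section{Optimality of the bound}

In this section $\operatorname{char}\K=0$. We first give a test for tameness when the non-free locus has dimension two. Like \cite{MS} and \cite{DS}, it uses Lebelt's resolution \cite{L}. We write $\m$ for the homogeneous maximal ideal.

\begin{lemma}\label{test}
Let $T$ be a polynomial ring in $n\ge4$ variables, and put $j=n-3$. Let $E$ be a finitely generated graded $T$-module with $\pd E\le1$, and assume that $N=\Ext_T^1(E,T)$ has dimension at most two. Let $M$ be the quotient of $\Sym^jN$ by its largest submodule of dimension at most one. Put $E^{[p]}=(\wedge^pE)^{**}$. Then $\pd E^{[p]}\le p$ for $p\ne j$, and $\pd E^{[j]}\le j$ if and only if $H^1_\m(M)=0$.
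\end{lemma}

\begin{proof}
For $p>j$ use reflexivity. Let $p\le j$, and let $0\to F_1\to F_0\to E\to0$ be a free resolution. The complex
$$
0\to\Sym^pF_1\to\Sym^{p-1}F_1\otimes F_0\to\dots\to\wedge^pF_0\to\wedge^pE\to0
$$
is exact wherever $E$ is free, hence at all primes of height at most $j$. By the acyclicity lemma it is exact. So $\pd\wedge^pE\le p$ and $\Ext^p(\wedge^pE,T)=\Sym^pN$. The associated primes of $\wedge^pE$ have height at most $p$, so it is torsion-free. For $p<j$, Lemma \ref{acyclic} (1) gives $\wedge^pE=E^{[p]}$.

The module $G=E^{[j]}/\wedge^jE$ has dimension at most two. There is an exact sequence
$$
\Ext^j(E^{[j]},T)\to\Sym^jN\to\Ext^{n-2}(G,T)\to\Ext^{j+1}(E^{[j]},T)\to0.
$$
By reflexivity, the first term has dimension at most one and the last has finite length. The third is zero or the canonical module of a two-dimensional module, hence zero or Cohen--Macaulay of dimension two. So the image of the middle map is $M$, and $\Ext^{j+1}(E^{[j]},T)\simeq H^1_\m(M)$. Since $\pd E^{[j]}\le j+1$, we are done.
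\end{proof}

We now add two hyperplanes to a free arrangement. Let $\ell\ge5$, let $\B$ be free, and let $H=\ker\alpha$ and $L=\ker\beta$ be distinct hyperplanes. Assume the following.
\begin{itemize}
\item[(a)] Exactly $\ell-2$ flats $Y_1,\dots,Y_{\ell-2}$ of $\B$ of dimension at least three lie in members of the pencil spanned by $H$ and $L$. They have dimension three and lie in pairwise distinct members $\gamma_i=a_i\alpha+b_i\beta=0$.
\item[(b)] $H$ contains no flat of $\B$ of dimension at least two, and $L$ contains at most one. If there is one, it has dimension two, and we call it $X_0$.
\end{itemize}
Then $a_ib_i\ne0$, and the subspaces $X_i=Y_i\cap H=Y_i\cap L$ $(i\ge1)$ are two-dimensional. They are distinct by (b). Put $\A'=\B\cup\{L\}$ and $\A=\A'\cup\{H\}$.

\begin{prop}\label{pencil}
The arrangement $\A'$ is tame, $\A$ is $(\ell-4)$-tame, $m^H\equiv1$, and $\deg R(\A,H)\le3$. Moreover:
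\begin{itemize}
\item[(1)] $\A^H$ is non-tame if and only if $X_1\cap\dots\cap X_{\ell-2}=0$.
\item[(2)] $\A$ is non-tame if and only if $X_0$ exists and $X_0\cap X_1\cap\dots\cap X_{\ell-2}=0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: flats.} If $Y\in L(\B)$ and $Y\cap L\subset H$, then $Y$ lies in a member of the pencil. So the flats of $\A'$ in $H$ of dimension at least two are $X_1,\dots,X_{\ell-2}$. In particular $m^H\equiv1$.

Let $X$ be a flat of $\A$ with $\dim X\ge2$, different from all the $X_i$, $i\ge0$. Then $\A_X$ arises from $\B_X$ by successively adding at most two hyperplanes, each with an equation outside the span of the previous ones. So $\A_X$ is free, and $\delta(X)=0$ if $X\subset H$. Lemma \ref{localglobal} gives $\deg R(\A,H)\le3$.

\emph{Step 2: presentations.} Terao's polynomial is constant for both $(\A',L)$ and $(\A,H)$. By Proposition \ref{seq},
$$
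\Omega^1(\A')=\Omega^1(\B)+S\frac{d\beta}{\beta},\qquad\Omega^1(\A)=\Omega^1(\A')+S\frac{d\alpha}{\alpha}.
$$
The relations are freely generated by $\beta\cdot\frac{d\beta}\beta=d\beta$ and $\alpha\cdot\frac{d\alpha}\alpha=d\alpha$. So both modules have projective dimension at most one, and
$$
N:=\Ext_S^1(\Omega^1(\A),S)=\frac{Su\oplus Sv}{\langle\,\alpha u,\ \beta v,\ \theta(\alpha)u+\theta(\beta)v\mid\theta\in D(\B)\,\rangle}.
$$
Also $\Ext_S^1(\Omega^1(\A'),S)=N/Su$.

The module $F=i(\Omega^1(\A'))=\Omega^1(\A')/(\alpha\Omega^1(\A')+S\,d\alpha)$ has rank $\ell-1$ over $\oS$, with $\ell+1$ generators and two relations. So $\pd_\oS F\le1$, and $\Ext^1_\oS(F,\oS)=N/\alpha N$. By Lemma \ref{low}, $F$ agrees with $\Omega^1(\A^H)$ in codimension one. Hence $F^{[p]}=\Omega^p(\A^H)$. Likewise $\Omega^1(\A)^{[p]}=\Omega^p(\A)$ and $\Omega^1(\A')^{[p]}=\Omega^p(\A')$.

By Step 1, $\dim N\le2$, and the two-dimensional components of its support are among the $X_i$. So Lemma \ref{test} applies to $\Omega^1(\A)$, $\Omega^1(\A')$ and $F$. In particular $\A$ is $(\ell-4)$-tame.

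\emph{Step 3: $N$ along $X_i$.} If $X_0$ exists, put $Y_0=X_0$, $(a_0,b_0)=(0,1)$ and $\gamma_0=\beta$. Let $\p_i$ be the ideal of $X_i$, and let $\q_i$ be generated by $\beta$ and all $\theta(\gamma_i)$ with $\theta\in D(\B_{Y_i})$. The ideal $\q_i$ contains $\gamma_i$, and is generated by homogeneous polynomials of positive degree on $V/X_i$. Since $D(\B)\subset D(\B_{Y_i})$, there is a surjection
$$\varphi_i:N\to S/\q_i,\qquad u\mapsto a_i,\quad v\mapsto b_i.$$

We claim that $\varphi_i$ is an isomorphism at $\p_i$. By (b) we have $\B_{X_i}=\B_{Y_i}$, so at $\p_i$ we may replace $D(\B)$ by $D(\B_{Y_i})$. For $i\ge1$, a constant vector field in $Y_i\setminus X_i$ gives the relation $b_iu=a_iv$. For $i=0$ this relation holds because $\alpha\notin\p_0$. Thus $N_{\p_i}$ is cyclic, and the remaining relations generate $\q_i$. This proves the claim.

Since $N_{\p_i}$ has finite length, $S/\q_i$ is a polynomial ring in two variables over a graded Artinian algebra. So it is Cohen--Macaulay with support $X_i$.

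\emph{Step 4: interpolation.} For $j\ge1$, the maps $\varphi_i$ induce $\Phi:\Sym^jN\to\bigoplus_iS/\q_i$, which is an isomorphism outside a set of dimension at most one. So its image is the module $M$ of Lemma \ref{test}, and $H^1_\m(M)\simeq H^0_\m(\coker\Phi)$. The same holds for $N/Su$, using only the index $0$, and for $N/\alpha N$, using only the indices $i\ge1$.

The map $\Phi$ evaluates binary forms of degree $j$ at the distinct points $(a_i:b_i)\in\P^1$. If there are at most $j+1$ points, then $\Phi$ is surjective. If there are $j+2$ points, then the values satisfy exactly one linear relation, and all its coefficients are non-zero. In that case $\coker\Phi\simeq S/\sum_i\q_i$. This is a polynomial ring in $\dim\bigcap_iX_i$ variables over a non-zero Artinian algebra. So $H^0_\m(\coker\Phi)\ne0$ exactly when $\bigcap_iX_i=0$.

For $\A'$ there is at most one point. For $\A^H$ we have $j=\ell-4$ and $j+2$ points. For $\A$ we have $j=\ell-3$, with $j+2$ points if $X_0$ exists and $j+1$ otherwise. Lemma \ref{test} completes the proof.
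\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\C_1,\C_2$ be arrangements of affine lines in $\K^2$. Assume that each vertex of $\C_1$ lies on a horizontal line of $\C_1$, and that each vertex of $\C_2$ lies on a vertical line of $\C_2$. Assume also that they have exactly $\ell-2$ common lines $l_1,\dots,l_{\ell-2}$, no two of which are parallel.

Use coordinates $(z,\mathbf x,\mathbf y,w)$ on $V=\K\times\K^2\times\K^2\times\K^{\ell-5}$. Let $\B$ consist of $z=0$, the homogenized lines of $\C_1$ in $(z,\mathbf x)$, those of $\C_2$ in $(z,\mathbf y)$, and the hyperplanes $w_j=0$. The cone over $\C_i$ is supersolvable, so its derivation module has a basis consisting of the Euler derivation and two derivations killing $z$. These four derivations, together with $\theta_E$ and the $w_j\partial_{w_j}$, satisfy Saito's criterion. So $\B$ is free.

Choose pairwise non-parallel vectors $e_j\in\K^2\setminus\{0\}$ which are parallel to no line of $\C_1\cup\C_2$. Put $\phi=\mathbf x-\mathbf y+\sum w_je_j:V\to\K^2$. Our pencil consists of the hyperplanes $\phi^{-1}(\lambda)$, where $\lambda\subset\K^2$ is a direction, that is, a one-dimensional subspace.

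A flat of $\B$ is the product of a coordinate subspace of $\K^{\ell-5}$ and a flat $F\subset\K^5$ of one of two types.
\begin{itemize}
\item $F$ is the cone over $F_1\times F_2$, where $F_i$ is a flat of $\C_i$. Then $\phi(F)\subset\lambda$ exactly when $F_1\cup F_2$ lies in one affine line of direction $\lambda$.
\item $F$ lies in $z=0$. If $\phi(F)\subset\lambda$, then $\dim F\le2$, with equality only if both $\C_1$ and $\C_2$ have a line of direction $\lambda$.
\end{itemize}
If a flat with non-zero $w$-part lies in $\phi^{-1}(\lambda)$, then $\lambda=\K e_j$ for some $j$, and the flat has dimension at most two. So (a) holds, with $Y_i$ the cone over $l_i\times l_i$. A general member of the pencil contains no flat of dimension at least two, and we take $H$ to be such a member. Then $X_i$ is the cone over the diagonal of $l_i\times l_i$. Hence $\bigcap_{i\ge1}X_i\ne0$ exactly when the $l_i$ are concurrent.

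(1) In coordinates $(s,t)$, let the $l_i$ be $s=0$ and $t=js$ for $0\le j\le\ell-4$. Form $\C_1$ by adding $t=1$. Form $\C_2$ by adding the line $l:s+t=1$ and the lines $s=1/(j+1)$ for $0\le j\le\ell-4$. Let $L$ be the member given by the direction of $l$.

No other line of $\C_1\cup\C_2$ is parallel to $l$, and the only vertex of $\C_1$ on $l$ is $(0,1)$. So (b) holds, with $X_0$ the cone over $\{(0,1)\}\times l$. The intersection $\bigcap_{i\ge1}X_i$ is the $z$-axis, which meets $X_0$ only in $0$. By Proposition \ref{pencil}, $\A^H$ is tame and $\A$ is not.

(2) Let the $l_i$ be non-concurrent, and neither horizontal nor vertical. Form $\C_1$ by adding the horizontal lines through their intersection points, and $\C_2$ by adding the vertical ones. Let $L$ be a second general member. Then $X_0$ does not exist. By Proposition \ref{pencil}, $\A$ is tame and $\A^H$ is not.

In both cases $\A$ is $(\ell-4)$-tame, so $\A_X$ is tame for all $X\ne0$. The degree of $R(\A,H)$ is at most three, and by Theorem \ref{main} it is exactly three.

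Finally, (2) with $\ell=5$ gives a non-tame arrangement in $\K^4$. A minimal non-tame subarrangement of it has only tame deletions, and its remainders have degree at most two. So the bound for $\ell=4$ is optimal.
\end{proof}

\section{Normal crossings and tameness}

\begin{proof}[Proof of Theorem \ref{nc}]
For a subspace $U\subset V$ of dimension $q$, let $\partial_U$ be the wedge product of the constant vector fields given by a basis of $U$. Put
$$
\theta_U^\A=\Big(\prod_{L\in\A,\ L\not\supset U}\alpha_L\Big)\,\partial_U\in D^q(\A).
$$
Call $U$ admissible for $(\A,W)$ if $U\subset W$ or $W\notin\A$. Let $P(\A)\subset\bigoplus_qD^q(\A)$ be the submodule generated by $\theta_U^\A$ and $\theta_E\wedge\theta_U^\A$ for all admissible $U$. We prove by induction on $|\A|$ that $\A$ is tame and that $P(\A)=\bigoplus_qD^q(\A)$. Both statements are clear if $\A\subset\{W\}$.

Otherwise choose $H\in\A\setminus\{W\}$. The pairs $(\A',W)$ and $(\A^H,W\cap H)$ satisfy the hypothesis of the theorem. Let $U\subset H$ be admissible for the latter pair. If $W\cap H\in\A^H$, then $U\subset W\cap H$. In particular $U$ is admissible for $(\A,W)$. Moreover $m^H(Y)=1$ for all $Y\ne W\cap H$, hence for all $Y\in\A^H$ not containing $U$. So $\theta_U^\A$ restricts to a non-zero constant multiple of $\theta_U^{\A^H}$. By the induction hypothesis, $P(\A)$ maps onto $\bigoplus_qD^q(\A^H)$.

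The kernel of the restriction is $\alpha\bigoplus_qD^q(\A')=\alpha P(\A')$. It lies in $P(\A)$, because $\alpha\theta_U^{\A'}$ equals $\theta_U^\A$ or $\alpha\theta_U^\A$. Therefore $P(\A)=\bigoplus_qD^q(\A)$. We have also shown that all $\rho^q$, and hence all $\res^p$, are surjective. Since $\A'$ and $\A^H$ are tame, \eqref{pdadd} shows that $\A$ is tame.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
Let $(\B,m)$ be a multiarrangement, and let $z$ be a new coordinate. Let $\A$ consist of $H=\{z=0\}$ and the hyperplanes $\alpha_Y=c_{Y,j}z$ for $Y\in\B$ and $1\le j\le m(Y)$. Choose the constants so that a subsystem of the equations $\alpha_Y=c_{Y,j}$ has no solution whenever its left-hand sides are linearly dependent. This only requires avoiding finitely many proper linear subspaces. Then $(\A^H,m^H)=(\B,m)$, and Theorem \ref{nc} with $W=H$ applies to both $\A$ and $\A'$.
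\end{proof}

\end{document}
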